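\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\K}{\mathbb K}
\newcommand{\C}{\mathbb C}
\newcommand{\p}{\partial}
\newcommand{\ot}{\otimes}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\fp}{\mathfrak p}
\newcommand{\tN}{\widetilde N_\infty}
\newcommand{\wc}{\circlearrowright}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\head}[1]{\bigskip\noindent{\bf #1}}
\newcommand{\Proof}{\smallskip\noindent{\bf Proof}.\ }
\newcommand{\eop}{\hfill$\Box$}

\begin{document}
\sloppy
\title{Nijenhuis infinity without the vanishing condition\\ and the identities of Nijenhuis tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}
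\maketitle

\begin{abstract}
We construct a minimal dg operad whose representations in $\mathbb R^n$ or $\C^n$ are all formal Nijenhuis structures, with no condition at the origin, and prove that it resolves the operad of Lie algebras over a polynomial ring. We show that the operad generated by all Taylor coefficients of a Nijenhuis tensor is Koszul and that, with traces allowed, it has exactly the identities of the diagonal Nijenhuis tensors. This classifies the natural polynomial tensors of Nijenhuis geometry in a stable range. In a fixed dimension $n$, the diagonal structures are Zariski dense among all formal Nijenhuis structures, and the classification holds without restriction, if and only if $n\leq 7$.
\end{abstract}

\head{1. Introduction.} The Taylor coefficients of a geometric structure are multilinear operations on a tangent space, and an integrability condition is a list of relations among them. One can therefore try to study a geometry through an operad. Ideally the operad sees every germ, its cohomology is known, and one knows how much of the geometry it remembers. We settle these three questions for {\em Nijenhuis structures}, the endomorphisms $J$ of the tangent bundle for which
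$$
N_J(X,Y)=[JX,JY]+J^2[X,Y]-J[X,JY]-J[JX,Y]
$$
is zero.

\smallskip

Merkulov \cite{Me1} found a minimal dg operad $N_\infty$ which governs the formal Nijenhuis structures with $J(0)=0$. He identified its graded representations with homological vector fields commuting with the de Rham differential, and related them to contractible dg manifolds. Strohmayer \cite{St} proved Koszulness of the underlying binary operad and treated compatible pairs, again under the vanishing condition. This condition excludes complex structures and, for $n>1$, all points with simple spectrum. Merkulov also considered the operad $\cN$ generated by all the Taylor coefficients of $J$, and set it aside as too large to resolve. (The minimal model in \cite{SWZZ} concerns a different object, a Lie algebra with a Nijenhuis operator.)

\smallskip

Call $J$ {\em diagonal} if it equals $\mathrm{diag}(f_1(x^1),\ldots,f_n(x^n))$ in some coordinates. We prove the following.
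\begin{itemize}
\item One more generator removes the vanishing condition. The resulting operad $\tN$ is a minimal resolution of the operad of Lie algebras over $\K[u]$, and the homotopy theory of Nijenhuis$_\infty$ structures is that of such dg Lie algebras. Merkulov's contractible dg manifold is one fibre of a family over the $u$-line (2.2.1, 3.1.1, 3.2.1).
\item The operad $\cN$ is Koszul, and its minimal resolution remains a resolution when traces are allowed (3.3.2).
\item Every polynomial differential identity which holds for diagonal structures in all dimensions is a formal consequence of $N_J=0$. Every universal natural polynomial tensor of a Nijenhuis structure is built from $J$ and $d\tr J$ (4.1.1, 4.2.2).
\item The space of representations of $\tN$ in $\K^n$ is the Zariski closure of the diagonal structures if and only if $n\leq 7$. These are also exactly the dimensions in which there are no further natural tensors (Theorem 5.1).
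\end{itemize}

The appearance of a polynomial variable as the Koszul dual of a square zero operator is familiar from the Batalin--Vilkovisky operad \cite{GTV}. The pencil $u-J$ and its Lie algebroids are classical \cite{KM}. Wheeled graph complexes come from \cite{Me2,MMS}. For natural operators, and their description by graphs, see \cite{KMS,Ma}. Our dimension count for $n\geq 8$ imitates Iarrobino's argument for Hilbert schemes of points \cite{Ia}, where reducibility also begins at eight \cite{CEVV}. No result on Hilbert schemes is used.

\smallskip

Throughout, $\K$ is $\mathbb R$ or $\C$ and differentials have degree $1$. We write $L$ for the operad of Lie algebras with bracket of degree $1$, and $L_\infty$ for its minimal resolution \cite{GK}, which has one symmetric generator of degree $1$ in each arity $m\geq 2$.

\head{2. Nijenhuis$_\infty$ with a constant term.}

\head{2.1. Reminder on homological vector fields \cite{FN,Me1}.} Let $V$ be a dg vector space with linear coordinates $t^\alpha$. Let $\cM$ be the formal graded manifold with coordinates $t^\alpha$ and $\theta^\alpha=dt^\alpha$. A degree $1$ vector field $Q$ on $\cM$ with $[d,Q]=0$ is determined by the forms $\Gamma^\alpha=Qt^\alpha$, since $Q\theta^\alpha=-d\Gamma^\alpha$. It is homological if and only if
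\begin{equation}\label{mc}
\Gamma^\beta\frac{\p\Gamma^\alpha}{\p t^\beta}-d\Gamma^\beta\frac{\p\Gamma^\alpha}{\p\theta^\beta}=0 .
\end{equation}
By a {\em Nijenhuis$_\infty$ structure} on $V$ we mean a solution without constant term whose part linear in $t$ and free of $\theta$ is the differential of $V$. The part linear in $\theta$ and free of $t$ is an endomorphism $J_0$ of $V$, which we do not require to vanish. For infinite-dimensional $V$, vector fields are understood as coderivations of the dual coalgebra.

If $V=\K^n$ sits in degree $0$, then $\Gamma^\alpha=J^\alpha_\beta(t)\theta^\beta$ and (\ref{mc}) is the equation $N_J=0$.

\head{2.2. The operad $\tN$.} Let $\cA$ be the operad of graded commutative algebras with a square zero derivation $d$ of degree $1$, where $d$ is regarded as a unary operation. The space $\cA(m)$ has a basis of products $y_1\cdots y_m$ with $y_i\in\{x_i,dx_i\}$. Its dual is the exterior algebra $\wedge(\xi_1,\ldots,\xi_m)$ with $|\xi_i|=-1$.

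Split a corolla into a lower and an upper one, joined by a new edge $*$ which enters the lower one. By the Leibniz rule, the corresponding cocomposition of $\cA^*$ is the algebra homomorphism
\begin{equation}\label{split}
\xi_i\mapsto \xi_i+\xi_* \ \text{ if $i$ enters the upper corolla},\qquad \xi_i\mapsto\xi_i\ \text{ otherwise}.
\end{equation}
Define $(\tN,\delta)$ to be the cobar construction on $\cA^*$. It is free on generators $\mu_{m,S}$ of degree $1-|S|$, one for each monomial $\prod_{i\in S}\xi_i$ with $(m,S)\neq(1,\emptyset)$. The differential is quadratic and preserves the {\em weight}, which is the sum of the numbers $|S|$. The only unary generator is the degree $0$ cocycle $u=\mu_{1,\{1\}}$. Setting $u=0$ gives Merkulov's operad $N_\infty$.

\head{2.2.1. Proposition.} {\em Representations of $\tN$ in $V$ are in one-to-one correspondence with Nijenhuis$_\infty$ structures on $V$, with $u$ acting as $J_0$. In particular, representations in $\K^n$ are exactly the formal Nijenhuis structures on $\K^n$.}

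\Proof A representation of the cobar construction is a square zero derivation of degree $1$ of the completed free $\cA$-algebra on $V^*$ which extends the differential of $V^*$ \cite{GK,LV}. This free algebra is the maximal ideal of $\K[[t,\theta]]$. Its $\cA$-derivations are the derivations of the product which commute with $d$. \eop

\head{3. Cohomology.}

\head{3.1. Graphs and Koszul complexes.} The wheeled completion $\tN^\wc$ is spanned by directed graphs decorated with the generators. The graphs may be disconnected and may have directed cycles, which represent traces \cite{MMS}. We leave out the circle without vertices. Every vertex has one output, so a connected graph is either a rooted tree or a {\em wheel}, that is, a directed cycle with trees attached. Legs are counted as edges.

Erase the unary vertices of a connected graph, and record their number on each remaining edge $e$ by a power of a variable $u_e$. What is left is a bare edge, a bare circle, or a graph $G$ all of whose vertices have at least two inputs. Such a $G$ has no automorphisms, because its legs are labelled. If the edge $e$ enters a vertex, let $e^+$ be the output of that vertex and put $\ell_e=u_e-u_{e^+}$. Consider the Koszul complex
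$$
R_G=\K[u_e],\qquad C_G=R_G\ot\wedge(\xi_e:\ e\text{ enters a vertex}),\qquad \xi_e\mapsto \ell_e .
$$
The decorated graphs of shape $G$ span $\mathrm{or}(G)\ot C_G$. Here $\mathrm{or}(G)$ is the line spanned by the product of symbols $s_v$ of degree $1$, one for each vertex $v$. It is the line spanned by $G$ in $L_\infty^\wc$.

Up to an overall sign, the cobar differential replaces $s_v$ by $s_{\rm lower}s_{\rm upper}$ and applies (\ref{split}). Write $\delta=\delta_0+\delta_1$, where $\delta_0$ collects the terms which split off a unary vertex. Splitting it off at an input $e$ contributes $u_e\,\p/\p\xi_e$. Splitting it off at the output contributes $-\sum_e u_{e^+}\p/\p\xi_e$, the sign coming from the order of the two odd symbols. Thus $\delta_0$ is the Koszul differential. The remaining part $\delta_1$ is the differential of $L_\infty^\wc$ combined with the algebra maps (\ref{split}), which fix the variables $u_e$.

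Let $L[u]$ be the operad with components $L(m)\ot\K[u]$. An $L[u]$-algebra structure on $V$ is a structure of dg Lie algebra over $\K[u]$ on $V[-1]$. Define $L_\infty[u]$ in the same way.

\head{3.1.1. Theorem.} {\em (i) The morphism $\tN\to L[u]$ which sends $u$ to $u$, $\mu_{2,\emptyset}$ to the bracket, and the other generators to zero is a quasi-isomorphism.

(ii) For $m\geq1$, the complex of wheels with $m$ legs in $\tN^\wc$ has cohomology $W(m)\ot\K[u]\ot\wedge(\tau)$. Here $W(m)$ is the space of wheels with $m$ legs in $L^\wc$, and $|\tau|=-1$.}

\Proof The forms $\ell_e$ span all the differences $u_e-u_{e'}$. For a tree they are linearly independent. For a wheel they satisfy exactly one relation, which says that
$$
\tau=\sum_{e\ \text{on the cycle}}\xi_e
$$
is closed. Hence $H(C_G)$ is $\K[u_1]$ for a tree and $\K[u_1]\ot\wedge(\tau)$ for a wheel, where $u_1$ is the variable of the first leg.

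The maps (\ref{split}) preserve $u_1$. They also preserve $\tau$, because the new edge lies on the cycle exactly when the cycle enters the upper vertex. We thus have a chain map $L_\infty(m)\ot\K[u_1]\to\tN(m)$, and a similar one for wheels with the extra factor $\wedge(\tau)$. The finite filtration by the number of vertices of $G$ shows that both are quasi-isomorphisms.

The substitution $\xi_e\mapsto0$, $u_e\mapsto u$ is a morphism of dg operads $\tN\to L_\infty[u]$. It is left inverse to the first map, so it is a quasi-isomorphism. Finally, $L_\infty\to L$ is a quasi-isomorphism \cite{GK}, and so is $L_\infty^\wc\to L^\wc$ \cite{Me2}. \eop

\smallskip

For example, the classes $u^k\tau$ with one leg have degree $0$ and represent the forms $(J^*)^kd\tr J$.

\head{3.2. Families over the line versus contractible dg manifolds.} If $Q$ is a Nijenhuis$_\infty$ structure on $V$, then $Q-ud$ is a homological vector field on $\cM$ depending on a parameter $u$. It defines an $L_\infty[u]$-algebra $\Phi(V)$, whose underlying complex is the cone of $J_0-u:V[u]\to V[u]$.

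\head{3.2.1. Corollary.} {\em After quasi-isomorphisms are inverted, $\Phi$ is an equivalence from Nijenhuis$_\infty$ algebras to $L_\infty[u]$-algebras. Both categories are then equivalent to the homotopy category of dg Lie algebras over $\K[u]$.}

\Proof In characteristic zero, restriction along a quasi-isomorphism of dg operads is an equivalence of homotopy categories \cite{Hi}. Let $r$ and $r'$ be the restrictions along $\tN\to L[u]$ and $L_\infty[u]\to L[u]$. The functor $\Phi$ preserves quasi-isomorphisms, so it suffices to compare $\Phi r$ with $r'$.

For an $L[u]$-algebra $V$, the forms $(Q-ud)t^\alpha$ consist of the differential, the bracket and $(J_0-u)\theta$. Hence the projection of the cone onto $V[u]/(J_0-u)=V$ is a natural morphism $\Phi r(V)\to r'(V)$. It is a quasi-isomorphism because $J_0-u$ is injective. \eop

\smallskip

By Kontsevich's decomposition into a minimal and a linear contractible factor \cite{K}, the fibre $(\cM,Q-\kappa d)$ is contractible exactly when $J_0-\kappa$ is invertible on $H(V)$. The contractible dg manifold of \cite[\S5.2]{Me1} is the case $J_0=0$, $\kappa=-1$.

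\head{3.3. The operad of Taylor coefficients.} The generators $\mu_{m,\emptyset}$ generate a dg ideal of $\tN$. The quotient $\cN_\infty$ is a minimal dg operad in degrees $\leq0$. Its generators $\mu_{m,\{i\}}$ of degree $0$ stand for the derivatives of order $m-1$ of $J$ at the origin. The differentials of the generators of degree $-1$ are the derivatives of $N_J$. So $H^0(\cN_\infty)$ is the quadratic operad $\cN$ of \cite[\S2]{Me1}.

In $\cN_\infty^\wc$ the complex $C_G$ is replaced by its quotient $C_G^+$, spanned by the monomials which contain some $\xi_e$ at every vertex. Put $H_G=H^0(\mathrm{or}(G)\ot C^+_G)$. It is spanned by monomials with exactly one factor $\xi_{e(v)}$ at each vertex $v$. Define
$$
\rho_G:H_G\to R_G,\qquad f\prod_v s_v\xi_{e(v)}\mapsto f\prod_v\ell_{e(v)} .
$$
Let $I_v\subset R_G$ be the ideal generated by the $\ell_e$ with $e$ entering $v$. A {\em loop} is a cycle with one vertex.

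\head{3.3.1. Lemma.} {\em The complex $\mathrm{or}(G)\ot C_G^+$ has cohomology only in degree $0$. If $G$ has no loop, $\rho_G$ is injective.

If $G$ has a loop $e_0$ at $v_0$, then $T_G=\ker\rho_G$ is spanned by the monomials with $e(v_0)=e_0$ and with $f$ independent of $u_{e_0}$. Sending such a monomial to $f\prod_{v\neq v_0}\ell_{e(v)}$ defines an injection $T_G\to R_G/I_{v_0}$.}

\Proof For a tree, the variable $u_0$ of the root and the $\ell_e$ are free generators of $R_G$. So $C_G^+$ is the tensor product over $\K$ of $\K[u_0]$ and of one truncated Koszul complex for each vertex $v$. The latter resolves the ideal of the origin in $\K[\ell_e: e\text{ enters }v]$. Hence there is cohomology in one degree only, and $\rho_G$ identifies it with
$$
P=\prod_vI_v=\bigcap_vI_v .
$$

Let $G$ be a wheel. Cut an edge of the cycle to obtain a tree $G'$, and take $P$ and the $I_v$ in $R_{G'}$. Then $C_G^+=C_{G'}^+/zC_{G'}^+$, where $z$ is the sum of the $\ell_e$ along the cut cycle. Multiplication by $z$ is injective on $C^+_{G'}$ and on $P$. The long exact sequence shows that the only cohomology is $H_G=P/zP$. Thus
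$$
\ker\rho_G=(P\cap zR_{G'})/zP .
$$
The ideals $I_v$ are prime, and $z\in I_v$ only if the cycle is a loop at $v$. Without a loop, $zf\in P$ therefore implies $f\in P$, and the kernel is zero.

With a loop the kernel is $zP'/zP$, where $P'=\prod_{v\neq v_0}I_v$. It is isomorphic to $P'/(P'\cap I_{v_0})$, which embeds in $R_{G'}/I_{v_0}=R_G/I_{v_0}$. Modulo $I_{v_0}$, the variable of the loop equals that of any other input of $v_0$. This gives the stated spanning set. \eop

\head{3.3.2. Theorem.} {\em The projections $\cN_\infty\to\cN$ and $\cN_\infty^\wc\to\cN^\wc$ are quasi-isomorphisms. In particular, $\cN$ is Koszul, with minimal resolution $\cN_\infty$.}

\Proof By Lemma 3.3.1 and the K\"unneth formula, the cohomology of $\delta_0$ lies in degree $0$. For fixed legs, the filtration by the number of non-unary vertices is finite, so the same is true of $\delta$. The generators of weight $p$ have degree $1-p$, which is the Koszul condition. \eop

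\head{4. Identities and natural tensors.}

\head{4.1. Identities.} A {\em formula} is a degree $0$ element of $\cN_\infty^\wc$ with fixed legs and fixed weight $w$. It is a linear combination of contractions of $w$ partial derivatives of $J$, and we evaluate it at the origin. By the first fundamental theorem of invariant theory, every $GL_n$-equivariant tensor which is polynomial in the Taylor coefficients of $J$ is a sum of formulas.

A formula {\em follows from $N_J=0$} if it is $\delta$-exact. Equivalently, it is a combination of contractions each having a partial derivative of $N_J$ as a factor.

\head{4.1.1. Theorem.} {\em Let $F$ be a formula of weight $w$ with $s$ inputs, and let $n\geq w+2s$.

(i) If $F$ vanishes on all diagonal structures on $\K^n$, it follows from $N_J=0$.

(ii) If $F$ vanishes on those with constant eigenvalues, it follows from $N_J=0$ and $d\tr J=0$.}

\Proof Let $F_k$ be the part of $F$ with the smallest number $k$ of non-unary vertices. No graph with $s$ inputs has more than $s$ such vertices. If $F_k=\delta_0B$, then replacing $F$ by $F-\delta B$ increases $k$. So for (i) it suffices to show that the class
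$$
[F_k]\in\bigoplus_G\K[p_1,\ldots,p_w]\ot H_G,\qquad p_j=\tr u^j,
$$
is zero. Here $G$ may be disconnected, $H_G$ and $R_G$ are tensor products over its components, and a bare edge contributes $\K[u]$.

Let $J$ be the pull-back of $\mathrm{diag}(f_a(x^a))$ under $x=t-\hbar\varphi(t)$, where $\varphi$ has order at least $2$ and $f_a(x)=\kappa_a+\hbar\sum_{j\geq1}c_{a,j}x^j/j!$. Then $J(0)=\mathrm{diag}(\kappa_a)$. For $m\geq2$, the components of $\mu_{m,\{i\}}$ are, modulo $\hbar^2$, equal to $\hbar$ times
\begin{equation}\label{lin}
(\kappa_{a_i}-\kappa_{a_0})\,\varphi^{a_0}_{a_1\ldots a_m}+c_{a_0,m-1}\,\delta_{a_0a_1\ldots a_m}.
\end{equation}
The last symbol is $1$ if all its indices agree and $0$ otherwise. The coefficient of $\hbar^k$ in $F(J)$ shows that $F_k$ vanishes on the tensors (\ref{lin}). They satisfy the linearized Nijenhuis equation, so this value depends only on $[F_k]$.

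For each component $C$ with a loop, choose a weight-graded complement to $T_C$ in $H_C$. Then $[F_k]=\sum F_{G,Y}$, where $Y$ is the set of loop vertices at which the summand $T_C$ is taken. By Lemma 3.3.1, $F_{G,Y}$ is determined by a polynomial
$$
h_{G,Y}\in\K[p_1,\ldots,p_w]\ot R_G\Big/\sum_{v\in Y}I_v .
$$
A vertex in $Y$ represents a derivative of $\tr J$, to which the first term of (\ref{lin}) does not contribute. So every term in the value of $F_{G,Y}$ has degree at least $|Y|$ in the variables $c$. The part of degree $|Y|$ is a sum over the colourings $e\mapsto a_e\in\{1,\ldots,n\}$ which have prescribed values on the legs and give all edges at each $v\in Y$ a single colour $a_v$. The summand is
\begin{equation}\label{col}
h_{G,Y}\big|_{u_e=\kappa_{a_e},\ p_j=\sum_a\kappa_a^j}\ \prod_{v\notin Y}\varphi^{\,a_{\mathrm{out}(v)}}_{\,a_{\mathrm{in}(v)}}\prod_{v\in Y}c_{a_v,\,m_v-1},
\end{equation}
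where $m_v$ is the arity of $v$.

Suppose that some $F_{G,Y}$ is non-zero, and choose one with $|Y|$ minimal. Each edge starts at an input leg or at a vertex, so $G$ has at most $2s$ edges. Colour them with no coincidences except those required at $Y$.

The resulting monomial in $\varphi$ and $c$, together with the colours of the legs, determines $G$, $Y$ and the colouring. Indeed, its factors are the vertices, the colour of the edge leaving each vertex or input leg is known, and an edge of that colour can end at only one vertex or output leg. So the coefficient in (\ref{col}) vanishes for all $\kappa$. Since $n\geq w+2s$, the $\kappa_{a_e}$ which occur and $p_1,\ldots,p_w$ are algebraically independent. Hence $h_{G,Y}=0$, a contradiction.

For (ii), put $c=0$. The same argument gives $F_{G,\emptyset}=0$ for all $G$. Every other term is represented by graphs having a derivative of $\tr J$ of positive order as a factor. Subtract these graphs from $F$ and increase $k$ as before. \eop

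\head{4.2. Natural tensors.} Let $Z_n$ be the set of formal Nijenhuis structures on $\K^n$. Let $\cG_+$ be the group of formal coordinate changes tangent to the identity. A {\em natural tensor} in dimension $n$ is a $GL_n$-equivariant and $\cG_+$-invariant tensor-valued function on $Z_n$ which is polynomial in the Taylor coefficients. It is {\em standard} if it is obtained from $J$, $d\tr J$ and $\Id$ by products, contractions and linear combinations. Put
$$
\pi(J)=(A,\alpha)=\big(J(0),\,d\tr J(0)\big).
$$

\head{4.2.1. Lemma.} {\em Let $F$ be a polynomial in the Taylor coefficients whose restriction to the diagonal structures on $\K^n$ is $\cG_+$-invariant. Then there is a unique polynomial $g$ with $F=g\circ\pi$ on these structures.}

\Proof The hypothesis is a polynomial identity in the coefficients of the $f_a$ and of the coordinate changes, so we may take $\K=\C$. Every pair $(A,\alpha)$ in which $A$ has simple spectrum comes from a diagonal structure. This gives uniqueness.

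The functions $y_k=\frac1k\tr J^k$ satisfy $J^*dy_k=dy_{k+1}$ \cite[\S2]{BKM}. Hence $y_1,\ldots,y_n$ are coordinates whenever
$$
\Delta=\det(\alpha,\alpha A,\ldots,\alpha A^{n-1})\neq0 .
$$
Since $y_{n+1}$ is a fixed polynomial in $y_1,\ldots,y_n$, the matrix of $J$ in these coordinates is a fixed polynomial matrix. The affine part of the map $t\mapsto y(t)$ depends only on $\pi(J)$. So $J$ is $\cG_+$-equivalent to a structure whose Taylor coefficients are polynomials in $A$, $\alpha$ and $1/\Delta$.

It follows that $g_1(\pi J)F(J)=g_0(\pi J)$ for diagonal $J$ with $\Delta\neq0$, where $g_0$ and $g_1$ are coprime and $g_1$ divides a power of $\Delta$. By continuity this holds for all diagonal $J$. Thus $g_0\cdot\mathrm{disc}(A)$ vanishes wherever $g_1$ does, and each irreducible factor of $g_1$ divides the discriminant $\mathrm{disc}(A)$. Such a factor depends only on $A$ and divides $\Delta$, so it vanishes only on matrices without a cyclic covector. These have codimension at least $3$. Hence $g_1$ is constant. \eop

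\head{4.2.2. Theorem.} {\em A formula of weight $w$ with $s$ inputs which is natural in one dimension $n\geq w+2s$ differs from a standard formula by a consequence of $N_J=0$.}

\Proof Apply Lemma 4.2.1 to its components. By uniqueness, $g$ is equivariant and homogeneous of degree $w$, so it is given by a standard formula of weight $w$. Apply Theorem 4.1.1(i) to the difference. \eop

\head{5. Representations in a fixed dimension.} The theorems of Section 4 need $n$ to be large compared with the formula. We now fix $n$ and allow all polynomials. Give $Z_n$ the Zariski topology. Let $\fp$ be the ideal of polynomials in the Taylor coefficients which vanish on the diagonal structures. It is defined over $\mathbb Q$.

The zero set of $\fp$ is irreducible. By the proof of Lemma 4.2.1, it contains the open subset $\Delta\cdot\mathrm{disc}(A)\neq0$ of $Z_n$. So it is an irreducible component of $Z_n$.

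\head{5.1. Theorem.} {\em The following are equivalent.

(a) $n\leq7$.

(b) The diagonal structures are dense in $Z_n$. Equivalently, the space of representations of $\tN$ in $\K^n$ is irreducible.

(c) Every natural tensor in dimension $n$ is standard.}

\smallskip

Lemma 4.2.1 shows that (b) implies (c). Suppose that (b) fails. Then some element of $\fp$ is non-zero on $Z_n$. Under coordinate changes it generates a finite-dimensional space $U$ of functions on $Z_n$, on which $\cG_+$ acts through a unipotent algebraic group. So $U^{\cG_+}$ is a non-zero rational $GL_n$-module. The dual of an irreducible submodule embeds in a space of tensors, and evaluation gives a non-zero natural tensor which vanishes on all diagonal structures. By the uniqueness in Lemma 4.2.1, it is not standard.

It remains to prove that (a) and (b) are equivalent. We do this in 5.2 and 5.3.

\head{5.2. Dimensions $n\geq8$.} Put $a=n-2$ and take coordinates $x^1,\ldots,x^a,y^1,y^2$. For a function $f$ and $1$-forms $\omega^1,\omega^2$ on the $x$-space, define $J$ by
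\begin{equation}\label{ex}
Qx^j=J^*dx^j=f\,dx^j,\qquad Qy^i=J^*dy^i=f\,dy^i-y^i\,df+\omega^i .
\end{equation}
On $p$-forms on the $x$-space we have $Q\sigma=f\,d\sigma-p\,df\wedge\sigma$. Also $Q(dy^i)=-2\,df\wedge dy^i-d\omega^i$. Hence $Q^2x^j=0$ and
$$
Q^2y^i=(-f\,df\wedge dy^i-f\,d\omega^i)+(f\,df\wedge dy^i+df\wedge\omega^i)+(f\,d\omega^i-df\wedge\omega^i)=0 .
$$
So $J$ is a Nijenhuis structure for every choice of $f$ and $\omega^i$.

Work over $\C$. Let $S_k$ be the family of structures (\ref{ex}) with
$$
f=x^3+g_0(x),\qquad \omega^i=dx^i+\sum_{j\geq3}g^i_j(x)\,dx^j ,
$$
where $x^3$ is the third coordinate and $g_0,g^i_j$ are polynomials with terms of degrees $2,\ldots,k$. These structures are polynomial of degree at most $k$, and
$$
\dim S_k=(2n-7)\,k^a/a!+O(k^{a-1}).
$$

The group $\cG$ of $(k+1)$-jets of coordinate changes fixing $0$ acts on $k$-jets of endomorphisms. Fix $J\in S_k$, and suppose that $(X,Y)\in\cG$ carries its $k$-jet to that of some $J'\in S_k$. We claim that $(X,Y)$ is determined by its restriction to $y=0$.

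Compute modulo terms of degree greater than $k$. Taking traces gives $f\equiv f'(X)$. Since $Y(0)=0$, it follows that
$$
\sum_j\frac{\p X}{\p y^j}\,(\omega^j-y^jdf)\equiv0,\qquad \sum_j\frac{\p Y^i}{\p y^j}\,(\omega^j-y^jdf)\equiv X^*\omega'^i-Y^i\,df .
$$
The first congruence gives $X=X(x)$. Expand the second in the coframe $\omega^1,\omega^2,df,dx^4,\ldots,dx^a$. The coefficients of the $\omega^j$ show that $Y=B(x)y+b(x)$, and then
$$
X^*\omega'\equiv B\omega+b\,df .
$$
Evaluate this on $\p/\p X^1$ and $\p/\p X^2$. The left side becomes the identity matrix. As $b(0)=0$, the matrix $\omega^i(\p/\p X^j)$ is invertible, and $B$ is determined by $X$ and $b$. This proves the claim.

The fibres of the action map on $\cG\times S_k$ therefore have dimension at most $n\binom{a+k+1}{a}$. Hence
$$
\dim(\cG\cdot S_k)\geq\dim\cG+(n-7)\,k^a/a!+O(k^{a-1}).
$$
The closure of the set of $k$-jets of diagonal structures is $\cG$-invariant and has dimension at most $\dim\cG+n(k+1)$. For $n\geq8$ and large $k$ it cannot contain $S_k$. The real points of $S_k$ are Zariski dense, so (b) fails over both fields.

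\head{5.3. Dimensions $n\leq7$.} We may take $\K=\C$. The ideal $\fp$ is stable under coordinate changes. It is also stable under total derivatives, because an analytic diagonal structure is diagonal at all nearby points.

Call a holomorphic Nijenhuis structure on a connected manifold $M$ {\em good} if all elements of $\fp$ vanish on it identically. By the preceding remarks, this can be tested at one point and in any coordinates. Limits and direct products of good structures are good.

Seidenberg's embedding theorem \cite{Se} states that a field with $n$ commuting derivations which is finitely generated over $\mathbb Q$ as a differential field is isomorphic to a differential field of meromorphic functions on a domain in $\C^n$. Apply it to the field generated by the entries of a formal structure $J$. If a rational element of $\fp$ is non-zero on $J$, we obtain a holomorphic structure which is not good. So it suffices to show that {\em every holomorphic Nijenhuis structure in dimension $n\leq7$ is good}.

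We use induction on $n$, the case $n=1$ being trivial. By the splitting theorem, a Nijenhuis structure with two distinct eigenvalues at a point is locally a direct product of structures of smaller dimension. (See \cite[\S3]{BKM}; the proof applies equally to holomorphic structures.) Such a structure is good by induction.

So let $n\geq2$ and let $J$ have a single eigenvalue $f$. We shall deform $J$ until it has two. At any stage we may move the base point to a generic one.

\smallskip

Let $u$ range over a disc containing the eigenvalues. Let $\cO$ be the sheaf of holomorphic functions of $u$ and of the point of $M$. Let $\La_J$ be the $\cO$-module of $u$-dependent vector fields on $M$ generated by the columns of $u-J$. For vector fields $X,Y$ on $M$ we have
$$
[(u-J)X,(u-J)Y]\equiv N_J(X,Y)\pmod{\La_J}.
$$
A section of $\La_J$ independent of $u$ is zero, as one sees by integrating $(u-J)^{-1}$ around the spectrum. So $\La_J$ is involutive if and only if $N_J=0$.

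\head{5.3.1. Lemma.} {\em Let $\La^\ve$ be involutive modules generated by the columns of $n\times n$ matrices $B^\ve(t,u)$, holomorphic in all variables, and let $\La^0=\La_J$. Then, near the base point, $\La^\ve=\La_{J^\ve}$ for a holomorphic family of Nijenhuis structures with $J^0=J$.}

\Proof After a change of generators, $B^0=u-J$. Let $\mathcal H$ be the Banach space of bounded holomorphic functions on a small disc around the eigenvalue. Consider the map
$$
\C^n\oplus\mathcal H^n\to\mathcal H^n,\qquad(\zeta,Y)\mapsto\zeta+B^\ve(t,\cdot)Y .
$$
At the base point and $\ve=0$ it is invertible, by division with remainder. So it is invertible nearby. Applying the inverse to the columns of $u\,\Id$ gives $u-J^\ve=B^\ve Y^\ve$ with $Y^0=\Id$. For small $\ve$ the matrix $Y^\ve$ is invertible. \eop

\head{5.3.2. Adapted frames.} We need an elementary fact about ordinary differential equations:
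\begin{itemize}
\item[$(\dagger)$] A coherent submodule of $\cO^r$ which is stable under $\p/\p s$ is locally generated by elements independent of $s$. In particular, it is stable under the substitution $s=0$.
\end{itemize}
Indeed, a system of generators $g$ satisfies $\p_sg=Ag$ for some matrix $A$, and we multiply $g$ by the inverse of a fundamental matrix.

Put $v=u-f$, and identify $M$ with the hypersurface $v=0$. If $f$ is constant, put $\La'=\La_J$ and $\nu=n$. Otherwise we may assume $df\neq0$. The identity $J^*dy_1=dy_2$ from 4.2.1 reads $J^*df=f\,df$, so $((u-J)X)(v)=-vX(f)$. Therefore
$$
\La_J=\cO E\oplus\La',\qquad Ev=v,\qquad [E,\La']\subset\La',
$$
where $\La'$ consists of the fields in $\La_J$ which annihilate $v$. In this case put $\nu=n-1$.

In both cases $\La'$ is an involutive submodule of the tangent sheaf $T$ of the common level sets of $u$ and $v$, and its determinant is $v^\nu$. From now on frames, forms and $d$ are taken along these level sets, with $u$ and $v$ as parameters.

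If a field in $\La'$ is non-zero at the base point, straighten it to $\p/\p s$, keeping $u$ and $v$ fixed. By $(\dagger)$, $\La_J$ is generated by $\p/\p s$ and by fields which involve only the other coordinates. We may then drop the coordinate $s$, since deformations of the reduced module pull back.

Repeat this as long as possible. At a generic point of $v=0$, the theorem on elementary divisors then gives an {\em adapted} frame $X_1,\ldots,X_a$ of $T$, meaning that
$$
\La'=\langle v^{\la_1}X_1,\ldots,v^{\la_a}X_a\rangle,\qquad \la_1\geq\cdots\geq\la_a\geq1,\qquad\sum\la_i=\nu .
$$
Let $\eta_i$ be the dual coframe, and put $c^k_{ij}=\eta_k([X_i,X_j])$. Involutivity of $\La'$ is the condition
\begin{equation}\label{inv}
v^{\la_k-\la_i-\la_j}\ \text{ divides }\ c^k_{ij}\quad\text{whenever the exponent is positive.}
\end{equation}

We may add to $X_i$ any multiple of an $X_j$ with $\la_j\leq\la_i$. In particular, $\eta_a$ may be replaced by any form which completes the coframe, and this changes $X_a$ only by a factor. If $\la_1\leq2$, then $\La'$ depends only on the distribution $D=\langle X_i:\la_i=1\rangle$ along $v=0$.

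\head{5.3.3. Lemma.} {\em Suppose that there are an adapted frame, a subset $I\subset\{1,\ldots,a\}$ with $0<|I|<n$, and an invertible function $h$ such that

(1) the Pfaffian system $\langle\eta_i:i\in I\rangle$ is integrable and contains $dh$;

(2) condition {\rm(\ref{inv})} still holds when each $\la_i$ with $i\in I$ is lowered by one;

(3) if $f$ is not constant, then $Eh=h$ and $E$ preserves each line $\cO\eta_i$.

\noindent Then $J$ is good.}

\Proof For $i\in I$, replace the generator $v^{\la_i}X_i$ by $v^{\la_i-1}(v-\ve h)X_i$. For $\ve\neq0$ the hypersurfaces $v=0$ and $v=\ve h$ are disjoint. Away from them the new module is $T$. Near the first it is involutive by (2). Near the second it is generated by $(v-\ve h)T$ and by the fields tangent to the foliation in (1). These fields annihilate $v-\ve h$, so it is involutive there too. If $f$ is not constant, $E$ preserves the new module by (3).

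Lemma 5.3.1 now gives Nijenhuis structures $J^\ve$ tending to $J$. Their eigenvalues are the zeros of $v^{n-|I|}(v-\ve h)^{|I|}$. For $\ve\neq0$ there are two distinct ones, so $J^\ve$ is good. \eop

\head{5.3.4. Normal forms and the field $E$.} We use the theorems of Frobenius, Pfaff, Darboux and Engel \cite[Ch.~II]{EDS}, with parameters and at a generic point.
\begin{itemize}
\item If $a\leq2$, or if all $\la_i$ equal $1$, the $\eta_i$ can be taken to be differentials of coordinates, with $\eta_1=dz$.
\item If $a=3$, the system $\langle\eta_1,\eta_2\rangle$ has corank one and is integrable. So we may take $\eta_1=dz-p\,dx$, $\eta_2=dx$, $\eta_3=dy$. An integrating factor for $dz-p|_{y=0}\,dx$ reduces us to $p|_{y=0}=0$. Then either $p=0$, or $p=v^jq$ with $\p q/\p y\neq0$ at a generic point of $v=0$. In the second case we take $q$ as the coordinate $y$.
\item If $\la=(m,1,\ldots,1)$ with $m=2$ or $3$, we may take
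\begin{equation}\label{hook}
\eta_1=dz-v^{m-2}\sum_{i=1}^ry_i\,dx_i ,
\end{equation}
with the other $\eta_j$ equal to the differentials of the remaining coordinates. For $m=2$ this is Pfaff's theorem for $D$. For $m=3$ the form $\eta_1$ matters only modulo $v^2$, and by (\ref{inv}) it is integrable along $v=0$. So $\eta_1=dz+v\omega$. Darboux's theorem on the leaves of $z$ gives $\omega\equiv dg-\sum y_i\,dx_i$ modulo $dz$. Replace $z$ by $z+vg$ and rescale $\eta_1$.
\item If $\la=(2,2,1,1)$, then $D$ has rank two on a fourfold. It is defined by one of the pairs $(dz,dw)$, $(dz-y\,dx,\,dw)$, $(dz-y\,dx,\,dy-w\,dx)$.
\end{itemize}
In each case $\p/\p z$ preserves $\La'$. The list includes every partition of every $\nu\leq6$.

Suppose that $f$ is not constant, so that $\nu\leq6$. By Lemma 5.3.1, $J$ is a limit of structures in which $E$ is replaced by $E+\ve\,\p/\p z$ and $\La'$ is unchanged. We may therefore assume that $E\neq0$ at the base point.

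Write $E=\p/\p s$, and transport an adapted frame from $s=0$ along the flow of $E$. The modules $\{X\in T:v^{\la_i}X\in\La'\}$ are $E$-stable. By $(\dagger)$, applied in an invariant trivialization of $T$, the new $v^{\la_i}X_i$ lie in $\La'$. They generate it, since their determinant is $v^\nu$. So we have an $E$-invariant adapted frame.

Next choose an invertible solution of $Eh=h$ with $X_ah\neq0$. This is possible because the equation prescribes $dh$ at the base point only in the direction of $E$, where it is non-zero. Replace $\eta_a$ by $dh$. Then (3) holds.

If $f$ is constant, we simply put $\eta_a=dh$ for any invertible $h$ with $X_ah\neq0$. In either case we call the resulting frame {\em prepared}.

\head{5.3.5. End of the proof.} We verify the hypotheses of Lemma 5.3.3 in four cases.

\smallskip

{\em Case A: $\la_a=1$, and $X_a$ can be chosen to normalize $v^{-1}\La'$.} The second condition means that $v^{\la_k-\la_i}$ divides $c^k_{ia}$ whenever $\la_k>\la_i$. The fields in $v^{-1}\La'$ which normalize it form a coherent $\cO$-module, stable under $E$ when $E$ is present. By $(\dagger)$, the condition survives the preparation of the frame. Then $I=\{a\}$ satisfies (1)--(3).

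This case covers the following partitions.
\begin{itemize}
\item All partitions $(m,\ldots,m,1)$, for which the condition is empty.
\item The partitions $(m,1,\ldots,1)$ with $m\geq2$, if the skew matrix $(v^{2-m}c^1_{ij})_{i,j\geq2}$ is degenerate along $v=0$. We take $X_a$ in its kernel. Degeneracy is automatic when $a$ is even.
\item The partition $(2,2,1,1,1)$, if the bracket $\wedge^2D\to T/D$ is not onto. The bracket is then a single $2$-form on the rank three bundle $D$, and we take $X_5$ in its kernel.
\end{itemize}

{\em Case B: $a\leq3$ and $\la\neq(m,m,1)$, or $\la=(2,2,1,1)$, or $\la=(3,2,1,1)$.} Take a prepared frame, and let $I$ consist of all indices other than $a-1$. The Pfaffian system has corank at most one and contains $\eta_a=dh$, so (1) holds. It remains to check (2).

For $a\leq2$ it is empty. For $a=3$ the lowered exponents are $(\la_1-1,\la_2,\la_3-1)$. The condition on $c^1_{23}$ is unchanged. The exponent for $c^2_{13}$ is $\la_2-\la_1-\la_3+2\leq0$, and that for $c^3_{12}$ is negative. For $(2,2,1,1)$ the lowered exponents $(1,1,1,0)$ impose no condition.

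For $(3,2,1,1)$ we have $\nu=7$, so $f$ is constant. The lowered exponents $(2,1,1,0)$ require that, along $v=0$, the field $X_4$ lie in the kernel of $d\eta_1$ restricted to $\ker\eta_1$. By (\ref{inv}), $c^1_{34}$ already vanishes there. Before preparing the frame, choose $X_4$ in the plane $\langle X_3,X_4\rangle$ so that $c^1_{24}$ vanishes there as well. The preparation changes neither $\eta_1$ nor the line of $X_4$.

\smallskip

{\em Case C: $\la=(2,2,1,1,1)$ and $\wedge^2D\to T/D$ is onto.} Here $f$ is constant, and we choose a frame independent of $v$. Let $\alpha,\beta$ span the annihilator of $D$. For $\eta=\alpha+g\beta$ and $\sigma=d\alpha+g\,d\beta$ we have
$$
\eta\wedge d\eta\wedge d\eta=\eta\wedge\sigma\wedge\sigma+2\,\alpha\wedge\sigma\wedge dg\wedge\beta .
$$
By assumption $\alpha\wedge\beta\wedge\sigma\neq0$. The vanishing of this $5$-form is therefore one quasilinear first order equation for $g$ with non-zero characteristic field. It has a solution with any prescribed value at the base point.

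Two different values give a basis $\eta_1,\eta_2$ of the annihilator such that $d\eta_i$ has rank two on $\ker\eta_i$. The kernel of $d\eta_1$ on the four-dimensional space $\ker\eta_1$ is a plane, so it meets $D$. It does so in the kernel of $d\eta_1|_D$, which is a line. Let $X_5$ span this line.

The forms $d\eta_1|_D$ and $d\eta_2|_D$ are independent, so $X_5$ is not in the kernel of the second. By Pfaff's theorem we may rescale $\eta_2$ to $dz-y\,dx$. Then one of $dx,dy$ is non-zero on $X_5$, and after a Legendre transformation it is $dx$. Put $\eta_5=dx$, and complete the coframe by forms $\eta_3,\eta_4$ which annihilate $X_5$.

Take $I=\{2,5\}$ and $h=1$. The Pfaffian system is $\langle dz,dx\rangle$, so (1) holds. The lowered exponents $(2,1,1,1,0)$ require only that $v$ divide $c^1_{i5}$ for $i=2,3,4$. These functions vanish by the choice of $X_5$.

\smallskip

{\em Case D: $\la=(m,1,1,1,1)$ with $m=2$ or $3$, and the skew matrix of Case A is non-degenerate.} Use (\ref{hook}) with $r=2$. Let $I$ correspond to the forms $\eta_1,dx_1,dx_2$, and put $h=e^z$. Then (1) holds, and (2) follows from $d\eta_1=v^{m-2}\sum dx_i\wedge dy_i$.

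If $f$ is not constant, then $m=2$, and we must arrange (3). Along $v=0$ the field $E$ preserves the contact structure $D$. After adding $\ve\,\p/\p z$ as in 5.3.4, it is transversal to $D$, so it is the Reeb field of a contact form. By Darboux's theorem, we can choose the coordinates along $v=0$ so that $E=\p/\p z$ there. Extend them off $v=0$ so that $Ez=1$ and $Ex_i=Ey_i=0$. Since $\La'$ depends only on $D$, the coframe (\ref{hook}) is still adapted, and (3) holds.

\smallskip

Cases A and B cover all partitions with $a\leq3$. The partitions of $\nu\leq7$ with $a\geq4$ are the hooks $(m,1,\ldots,1)$ and
$$
(2,2,1,1),\quad(3,2,1,1),\quad(2,2,2,1),\quad(2,2,1,1,1).
$$
These four fall under Cases A, B and C. A hook with $a=4$, $6$ or $7$ falls under Case A, and a hook with $a=5$ under Case A or D. So $J$ is good in every case. This completes the induction and the proof of Theorem 5.1. \eop

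\head{5.4. Remark.} For $n=8$ the argument of 5.3 stops at 5.3.4. The structures (\ref{ex}) lead to distributions of rank three on fivefolds, and such a distribution need not have any infinitesimal symmetry. Our proof gives the existence of non-standard natural tensors for every $n\geq8$, but not an explicit one. We do not claim that the bound $n\geq w+2s$ of Section 4 is optimal.

\end{document}
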